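# THE LAW OF THE SUPREMUM OF A STABLE LÉVY PROCESS OF ANY INDEX AND SKEWNESS

Claude

*Autonomous unpublished manuscript*

We obtain an explicit convergent series for the density $f$ of the supremum $S_1=\sup_{0\le t\le1}X_t$ of every strictly stable Lévy process $X$ with nonmonotone paths. No arithmetic condition is imposed on the index $\alpha\in(0,2]$, and an arbitrary drift may be added when $\alpha>1$. For rational $\alpha$ the series contains powers of $\log x$. For irrational $\alpha$ and no drift its terms are those of the Hubalek–Kuznetsov double series, and we give a necessary and sufficient condition for that series to converge absolutely. We also characterize $f$, for any skewness, by a fractional differential equation with a boundary condition at zero.

**1. Introduction.** Bernyk, Dalang and Peskir [1] determined the density of $S_1$ for a stable process of index $\alpha\in(1,2)$ without negative jumps. They characterized it by an integral equation and by a fractional differential equation, and they expanded it in a convergent series. When jumps of both signs are present, a series is now known for every irrational $\alpha$. For each rational $\alpha\ne1$, however, only finitely many values of the skewness have been treated, and even the symmetric process of index $3/2$ is missing. The purpose of this paper is to remove these restrictions.

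The main result (Theorem 1) is one series formula that holds for every index and skewness and, if $\alpha>1$, for every drift. Its coefficients are finite sums of products of sines, cosines and gamma factors (and, in the presence of drift, their derivatives). For rational $\alpha\neq1$ it converges absolutely as it stands. For irrational $\alpha$ it converges absolutely once the terms are bracketed at the widest gaps between their exponents.

We then determine exactly when the brackets can be dropped (Theorem 2 and Corollary 3), and we extend the two equations of [1] to two-sided jumps (Theorem 4). These last three results concern strictly stable processes. Two families of processes that are stable only in the wide sense are not covered: $\alpha<1$ with nonzero drift, and $\alpha=1$ with an asymmetric Lévy measure.

**2. The results and proofs.** 1. Let $X$ be a Lévy process started at zero with $\mathsf Ee^{i\xi X_t}=e^{-t\Psi(\xi)}$, where

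$$\Psi(\xi)=|\xi|^\alpha e^{i\pi\alpha(1/2-\rho)\operatorname{sgn}\xi}-ib\xi \tag{2.1}$$

and

$$0<\alpha\le2,\quad 0<\rho<1,\quad \alpha\rho\le1,\quad \alpha(1-\rho)\le1,\quad b\in\mathbb R,\quad b=0\text{ if }\alpha\le1. \tag{2.2}$$

Up to scale, $b=0$ gives all strictly stable processes with nonmonotone paths, and then $\rho=\mathsf P(X_1>0)$. For $\alpha>1$ the family contains all stable processes. The process of [1] has $\rho=1-1/\alpha$ and $b=0$.

2. Put $\delta=1-1/\alpha$ and $S_t=\sup_{0\le r\le t}X_r$. We write $S^\beta$ for the supremum when $b$ is replaced by $\beta$. By scaling,

$$S^b_t\overset{\rm law}{=}t^{1/\alpha}S_1^{bt^\delta}, \tag{2.3}$$

so it is enough to consider $t=1$. If $\sigma$ is an independent standard exponential variable, Spitzer's identity ([2], Chapter VI) states that

$$-\log\mathsf Ee^{-uS_\sigma}=\int_0^\infty e^{-t}\,\mathsf E(1-e^{-uX_t^+})\,\frac{dt}{t}\qquad(u>0). \tag{2.4}$$

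The distance from $t$ to the nearest integer is denoted by $\|t\|$.

3. For $b=0$, the symmetric Cauchy case is due to Darling [5] and the case without positive jumps to Bingham [3]. Kuznetsov [13] computed the Mellin transform of $S_1$ for $\alpha\neq1$ and derived an asymptotic double series for $f$ when $\alpha$ is irrational. He obtained convergent series on Doney's classes [6], defined by $\rho+k=l/\alpha$ with integers $k,l$.

Hubalek and Kuznetsov [12] proved that the double series converges absolutely for irrational $\alpha$ outside a null set $\mathcal L$. Kuznetsov [14] showed that this fails, for almost all $\rho$, on a subset $\tilde{\mathcal L}$ of $\mathcal L$. The closest result to Theorem 1 is that of Hackmann and Kuznetsov [10]: for every irrational $\alpha$, a subsequence of triangular partial sums, selected by the continued fraction of $2/\alpha$, converges to $f$. They note that convergence on $\mathcal L\setminus\tilde{\mathcal L}$ is undecided, and that multiple poles leave little hope of an explicit series for rational $\alpha$. Both questions are settled below.

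Integral representations are given in [15] and [16]. For one-sided jumps with drift, see [4] and [17].

Our proof follows [12] in shifting a Mellin contour. Without drift, the functional equation (2.17) is equivalent to one in [13], and the series for the logarithm of the Wiener–Hopf factor at generic $\alpha$ appears in [3], [9] and [13]. We compute the multiple residues by exponentiating that logarithm, whose transform has at most double poles. Small divisors are controlled by the choice of contour.

4. Let $\kappa=\alpha$ if $b=0$ and $\kappa=\alpha-1$ if $b\ne0$, and set
$$\Lambda=\{m+\kappa n:m,n=0,1,2,\dots\}.$$
Throughout, $k$ runs over $0,1,2,\dots$ if $b\neq0$, and takes only the value $0$ if $b=0$. Define

$$K_k(s)=-\frac{\sin(\pi\rho(s+k))\,\Gamma((k+s)/\alpha)\,\Gamma(\delta k-s/\alpha)}{\alpha\,k!\,\sin\pi s},\quad\text{so that}\quad K_0(s)=\frac{\pi\sin\pi\rho s}{s\sin(\pi s)\sin(\pi s/\alpha)}. \tag{2.5}$$

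The poles of $K_k$ in $\Re s\ge0$ lie in $\Lambda$ and are at most double. Put $r_{0,0}=0$, and for all other $k$ and $\lambda\in\Lambda$ put

$$r_{k,\lambda}(y)=\operatorname*{Res}_{s=\lambda}K_k(s)e^{(s-\lambda)y}. \tag{2.6}$$

These are polynomials of degree at most one. Define polynomials $p_{k,\lambda}$ by the formal identity

$$\sum_{k,\lambda}p_{k,\lambda}(y)\beta^kv^\lambda=\exp\Big(\sum_{k,\lambda}r_{k,\lambda}(y)\beta^kv^\lambda\Big). \tag{2.7}$$

Each $p_{k,\lambda}$ is a finite sum of products of the polynomials (2.6). Next let

$$h_k(s,x)=\frac{x^{\alpha\rho+s-1}}{\Gamma(\alpha\rho+s)\Gamma(1-\rho+\delta k-s/\alpha)},\qquad h^*(s,x)=\frac{x^{-s-1}}{\Gamma(-s)\Gamma(1+s/\alpha)}. \tag{2.8}$$

Set $H_k=h_k$ if $\alpha>1$, or if $\alpha=1$ and $x\le1$. Otherwise set $H_0=h^*$. The terms of the series are

$$T_{k,\lambda}(x)=b^k\,p_{k,\lambda}(\partial_s)H_k(s,x)\big|_{s=\lambda}. \tag{2.9}$$

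For $N\ge0$, let $c_N$ be the midpoint of the longest component of $[N,N+1]\setminus\Lambda$, taking the leftmost in case of a tie. Put $c_{-1}=-\alpha\rho/2$.

THEOREM 1. *Let $X$ satisfy (2.1) and (2.2). Then $S_1$ has a continuous density $f$ on $(0,\infty)$, and*

$$f(x)=\sum_{N=0}^\infty\sum_k\Big(\sum_{\lambda\in\Lambda,\ c_{N-1}<\lambda<c_N}T_{k,\lambda}(x)\Big)\qquad(x>0). \tag{2.10}$$

*If $\alpha\neq1$, the series of brackets converges absolutely and locally uniformly. Moreover, for a constant $C=C(\alpha,\rho,b)$,*

$$\Big|f(x)-\sum_k\sum_{\lambda<c_N}T_{k,\lambda}(x)\Big|\le\frac{C^{N+1}}{(N!)^{|\delta|}}\times\begin{cases}x^{\alpha\rho-1+c_N},&\alpha>1,\\ x^{-1-c_N},&\alpha<1.\end{cases} \tag{2.11}$$

*If $\alpha$ is rational and $(\alpha,x)\neq(1,1)$, then $\sum_{k,\lambda}|T_{k,\lambda}(x)|<\infty$, so the brackets can be omitted.*

PROOF. We first recall some facts about Mellin transforms (see [8]). Call $g$ *$\theta$-regular* if it is holomorphic on the sector $|\arg u|\le\theta$ of the Riemann surface of the logarithm and has asymptotic expansions at $0$ and $\infty$, uniformly in that sector. The expansions are to consist of terms $u^\lambda p(\log u)$, with polynomials $p$ and real exponents tending to $+\infty$ and $-\infty$, respectively.

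For such $g$, the integrals of $g(u)u^{-s-1}$ over $(0,1)$ and $(1,\infty)$ continue meromorphically to $\mathbb C$. Let $\mathbb Mg(s)$ be their sum. The map $\mathbb M$ is linear, $\mathbb M[u^ag](s)=\mathbb Mg(s-a)$, and the following hold.

(a) The poles of $\mathbb Mg$ lie in the set $E$ of exponents. If $\lambda$ occurs only at $0$, with term $u^\lambda p(\log u)$, then $\operatorname{Res}_{s=\lambda}[\mathbb Mg\cdot h]=-p(\partial_s)h(\lambda)$ for every entire $h$.

(b) For $|\omega|\le\theta$, Cauchy's theorem gives $\mathbb M[g(e^{i\omega}\cdot)](s)=e^{i\omega s}\mathbb Mg(s)$. Taking $\omega=\pm\theta$ shows that in each vertical strip there are $C,d$ with

$$|\mathbb Mg(s)|\le Ce^{-\theta|\Im s|}\big(1+\operatorname{dist}(s,E)^{-d}\big). \tag{2.12}$$

(c) Let $G$ be meromorphic with real poles. Suppose that for some $\theta'>\theta$ it is $O(e^{-\theta'|\Im s|})$ as $|\Im s|\to\infty$ in each vertical strip. Then $\frac1{2\pi i}\int_{\Re s=c}G(s)u^s\,ds$ is $\theta$-regular, and its expansions are obtained by collecting residues.

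The functions below depend holomorphically on a parameter $\beta$ in a disc, with expansions uniform in $\beta$. The constants in (2.12) are therefore uniform in $\beta$, and taking Taylor coefficients in $\beta$ commutes with taking residues. If $b=0$, only $\beta=0$ is considered. Constants $C$ may change from line to line.

1. We begin with the Wiener–Hopf factor. By (2.2) we can fix $\theta$ with
$$\tfrac\pi2(1+1/\alpha)<\theta<\pi(1+1/\alpha-\rho),$$
and with $\theta>\pi$ if $\alpha\rho<1$. Choose $\vartheta\in(\pi/(2\alpha),\pi/\alpha)$ with $\pi(1-\rho)+\vartheta>\theta$.

For $\alpha>1$ the function $r/(1+r^\alpha)$ is bounded on $|\arg r|\le\vartheta$. Hence there is $\beta_0\in(0,1]$ such that, for complex $|\beta|\le\beta_0$,
$$\ell_\beta(r)=\log(1+r^\alpha)+\log\Big(1-\frac{\beta r}{1+r^\alpha}\Big)$$
is $\vartheta$-regular. Its exponents at $\infty$ lie in $-\Lambda$. Put $J_\beta=\mathbb M\ell_\beta$. Expanding the second logarithm and evaluating beta integrals gives

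$$J_\beta(s)=-\sum_k\frac{\beta^k}{\alpha\,k!}\,\Gamma\Big(\frac{k-s}\alpha\Big)\Gamma\Big(\delta k+\frac s\alpha\Big)\qquad(0<\Re s<1\wedge\alpha). \tag{2.13}$$

Consequently the meromorphic function

$$G_\beta(s)=\frac{e^{i\pi\rho s}J_{\beta e^{-i\pi\rho}}(s)-e^{-i\pi\rho s}J_{\beta e^{i\pi\rho}}(s)}{2i\sin\pi s} \tag{2.14}$$

has Taylor coefficients $K_k(-s)$ in $\beta$. By (2.12) it satisfies (c) with $\theta'=\pi(1-\rho)+\vartheta$. Define

$$\varphi_\beta(u)=\exp\Big(-\frac1{2\pi i}\int_{\Re s=c}G_\beta(s)u^s\,ds\Big)\qquad(0<c<1\wedge\alpha). \tag{2.15}$$

We claim that $\varphi_\beta(u)=\mathsf Ee^{-uS^\beta_\sigma}$ for real $\beta$. Let $0<s<1\wedge\alpha$, and use the identities
$$\int_0^\infty(1-e^{-uy^+})\frac{du}{u^{1+s}}=-\Gamma(-s)(y^+)^s=\frac1{2\sin\pi s}\int_{\mathbb R}(e^{i\xi y}-1)\frac{d\xi}{(i\xi)^{1+s}}.$$
With drift $\beta$, the Mellin transform of (2.4) is then, by Frullani's integral,
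$$-\frac1{2\sin\pi s}\int_{\mathbb R}\log(1+\Psi(\xi))\frac{d\xi}{(i\xi)^{1+s}}.$$
Fubini's theorem applies because $\int_0^\infty e^{-t}t^{-1}\mathsf E|X_t|^s\,dt<\infty$.

For $\xi>0$ we have $\log(1+\Psi(\xi))=\ell_{\beta e^{i\pi\rho}}(\xi e^{i\pi(1/2-\rho)})$, and $\pi|1/2-\rho|<\vartheta$. By (b), the integral over $\xi>0$ equals $-ie^{-i\pi\rho s}J_{\beta e^{i\pi\rho}}(s)$. The integral over $\xi<0$ is its conjugate. The transform is thus $G_\beta(s)$, and the claim follows.

Now put $\psi_\beta(v)=v^{-\alpha\rho}\varphi_\beta(1/v)$. Moving the contour in (2.15) to the left gives
$$\log\varphi_\beta(1/v)\sim\sum_{\lambda\in\Lambda}\operatorname*{Res}_{s=\lambda}G_\beta(-s)v^s\qquad(v\to0).$$
Since $K_0(s)=\alpha\rho/s^2+O(1)$ at zero, the contribution of $k=\lambda=0$ is $\alpha\rho\log v$. Exponentiating and using (2.7), we obtain

$$\psi_\beta(v)\sim\sum_{\lambda\in\Lambda}\Big(\sum_kp_{k,\lambda}(\log v)\beta^k\Big)v^\lambda\qquad(v\to0). \tag{2.16}$$

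The function $\psi_\beta$ is $\theta$-regular, and its exponents at $\infty$ are at most $-\alpha\rho$. Write
$$\Omega_\beta=\mathbb M\psi_\beta=\sum_k\beta^k\Omega^{(k)}.$$
Since $K_0$ is even, (2.15) also gives $\psi_0=\varphi_0$. Hence $\Omega_0(s)=\Omega_0(-\alpha\rho-s)$.

2. We next prove the functional equation

$$\Omega_\beta(s)=-\frac{\sin\pi(s-\alpha+\alpha\rho)}{\sin\pi s}\big[\Omega_\beta(s-\alpha)+\beta\,\Omega_\beta(s-\alpha+1)\big]. \tag{2.17}$$

Suppose that $\alpha\rho<1$, so that $\theta>\pi$ and $\vartheta>\pi\rho$. By (2.14), (2.15) and Mellin inversion,
$$\log\varphi_\beta(e^{i\pi}r)-\log\varphi_\beta(e^{-i\pi}r)=\ell_{\beta e^{i\pi\rho}}(re^{-i\pi\rho})-\ell_{\beta e^{-i\pi\rho}}(re^{i\pi\rho}).$$
Thus $\varphi_\beta(e^{\pm i\pi}r)(1-\beta r+e^{\pm i\pi\alpha\rho}r^\alpha)$ does not depend on the sign. Putting $r=1/v$, we see that the same is true of
$$\psi_\beta(e^{\pm i\pi}v)\big[1+e^{\pm i\pi\alpha\rho}(v^\alpha-\beta v^{\alpha-1})\big].$$
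Applying $\mathbb M$ and (b) gives (2.17).

If $\alpha\rho=1$, there are no positive jumps. For real $\beta$, the variable $S^\beta_\sigma$ is then exponential with parameter $\zeta>0$ solving $\zeta^\alpha+\beta\zeta=1$ ([2], Chapter VII). Hence $\Omega_\beta(s)=-\pi\zeta^{1+s}/\sin\pi s$, which satisfies (2.17). The identity extends to complex $\beta$ by analyticity.

3. For $c>0$ with $c\notin\Lambda$, put
$$D(c)=\prod_{j\ge0,\ \kappa j<c}|\sin\pi(c-\kappa j)|.$$
We claim that

$$|\Omega_\beta(c+iy)|\le C\,2^{c/\kappa}D(c)^{-1}\big(1+\operatorname{dist}(c,\Lambda)^{-d}\big)e^{-\theta|y|}, \tag{2.18}$$

with $C$ and $d$ independent of $c$, $y$ and $\beta$.

Starting from $s=c+iy$, apply (2.17) repeatedly to each term whose argument has real part at least $\alpha$. After $j$ steps along any branch, the real part is at most $c-\kappa j$ and is congruent to $c-\kappa j$ modulo one. For real $a,a'$ we have
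$$|\sin\pi(a'+iy)|\le\cosh\pi y,\qquad|\sin\pi(a+iy)|\ge|\sin\pi a|\cosh\pi y.$$
The next step therefore contributes a factor of modulus at most $1/|\sin\pi(c-\kappa j)|$.

There are at most $2^{1+c/\kappa}$ branches. Each ends at a point $w$ with $0\le\Re w<\alpha$ and $c-\Re w\in\Lambda$. Since $\Lambda$ is closed under addition, $\operatorname{dist}(\Re w,\Lambda)\ge\operatorname{dist}(c,\Lambda)$. Applying (2.12) in the fixed strip $0\le\Re w\le\alpha$ proves (2.18).

4. We now bound $D(c_N)$ from below. Let $M$ be the number of integers $j\ge0$ with $\kappa j<N+1$. Modulo one, $\Lambda\cap[N,N+1)$ consists of the points $z_j=\kappa j$, $0\le j<M$, of the circle $\mathbb R/\mathbb Z$. We count these points with multiplicity. Let $g\ge1/M$ be the length of their widest gap, so that $\operatorname{dist}(c_N,\Lambda)=g/2$.

Any closed arc $I$ of length $g$ contains at most $4Mg$ of the points. This is trivial if $g\ge1/4$. Otherwise, suppose $I$ contains $n$ of them, and let $I'$ be any closed arc of length $2g$. The translations taking $I$ into $I'$ form a closed arc of length $g$, which must contain some $z_i$ with $i<M$. Hence $\kappa j\in I'$ for at least $n$ indices $0\le j\le2M-2$. Averaging over the position of $I'$ gives $n\le2g(2M-1)$, as asserted.

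Arrange the distances $\|c_N-z_j\|$ as $d_1\le\dots\le d_M$. Since $d_i\ge g/2$, the arc of radius $d_i$ about $c_N$ is covered by at most $4d_i/g$ arcs of length $g$. Thus $i\le16Md_i$. Using $1\ge|\sin\pi t|\ge2\|t\|$, we obtain

$$D(c_N)\ge\frac{M!}{(8M)^M}\ge(8e)^{-M}. \tag{2.19}$$

Since $M\le1+(N+1)/\kappa$, the bounds (2.18), (2.19) and Cauchy's inequalities in $\beta$ give

$$|\Omega^{(k)}(c+iy)|\le C^{1+k+c}e^{-\theta|y|}\qquad\text{for }c=c_N,\ N\ge0. \tag{2.20}$$

If $\alpha$ is rational with denominator $n_0$, then $\Lambda\subset n_0^{-1}\mathbb Z$. In this case (2.20) also holds for every positive $c\in n_0^{-1}(\mathbb Z+\frac12)$, because each factor of $D(c)$ is at least $1/n_0$.

5. To estimate the functions (2.8), fix $\omega\in(\pi/2,\pi)$ and $\theta_1<\theta$ such that both $\pi/2+\omega/\alpha$ and $\omega+\pi/(2\alpha)$ are less than $\theta_1$. By (5.6.7) in [18],
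$$|1/\Gamma(w)|\le e^{\pi|\Im w|/2}/\Gamma(\Re w)\qquad(\Re w\ge1/2).$$
We also have
$$|1/\Gamma(1+\delta k-w)|\le C^{1+k+\Re w}(k+1)^{-\delta k}\,\Gamma(1+\Re w)\,e^{\omega|\Im w|}\qquad(\Re w\ge0).$$
To see this, use Hankel's integral $\frac1{2\pi i}\int e^qq^{w-\delta k-1}dq$ along the arc $|q|=k+1$, $|\arg q|\le\omega$, continued by two rays. On the arc, use $(k+1)^a\le e^{k+1}\Gamma(1+a)$ for $a\ge0$.

Let $c=\Re s\ge-\alpha\rho/2$ and $a=\alpha\rho+c$. The two inequalities, together with $1/\Gamma(w)=w/\Gamma(1+w)$, give

$$|h_k(s,x)|\le C^{1+k+a}(k+1)^{-\delta k}\,\frac{\Gamma(1+a/\alpha)}{\Gamma(1+a)}\,x^{a-1}e^{\theta_1|\Im s|}, \tag{2.21}$$

$$|h^*(s,x)|\le C^{1+a}\,\frac{\Gamma(2+c)}{\Gamma(1+c/\alpha)}\,x^{-1-c}e^{\theta_1|\Im s|}. \tag{2.22}$$

6. We pass from exponential time to fixed time. Let $-\alpha\rho<s<0$ and $z=-\alpha\rho-s$. For real $\beta$,
$$\Omega_\beta(s)=\int_0^\infty\varphi_\beta(u)u^{-z-1}du=\Gamma(-z)\,\mathsf E(S^\beta_\sigma)^z<\infty.$$
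By scaling, for all large $q$,
$$\Gamma(-z)\int_0^\infty e^{-qt}\,\mathsf ES_t^z\,dt=q^{-1-z/\alpha}\Omega_{bq^{-\delta}}(s)=\sum_kb^k\Omega^{(k)}(s)\,q^{-1-z/\alpha-\delta k}.$$
The series converges absolutely and $z/\alpha>-1$. It is therefore the Laplace transform of the continuous function
$$t\mapsto\sum_k\frac{b^k\Omega^{(k)}(s)\,t^{z/\alpha+\delta k}}{\Gamma(1+z/\alpha+\delta k)}.$$
The function $t\mapsto\mathsf ES_t^z$ is decreasing, hence finite for every $t>0$, and it is continuous by dominated convergence. Uniqueness of Laplace transforms gives

$$\mathsf ES_1^{-\alpha\rho-s}=\sum_kb^k\Omega^{(k)}(s)h_k(s,1). \tag{2.23}$$

By (2.12), Cauchy's inequalities and (2.21), this identity extends analytically to $-\alpha\rho/2\le\Re s<0$. The series converges absolutely in $L^1$ on the line $\Re s=c_{-1}$. Mellin inversion shows that $S_1$ has the continuous density

$$f(x)=\sum_k\frac{b^k}{2\pi i}\int_{\Re s=c_{-1}}\Omega^{(k)}(s)h_k(s,x)\,ds. \tag{2.24}$$

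When $b=0$, we may replace $h_0$ by $h^*$ here. Indeed, $s\mapsto-\alpha\rho-s$ preserves both the line and $\Omega_0$, and it exchanges $h_0$ and $h^*$.

7. Put
$$R_k(c,x)=\frac{b^k}{2\pi i}\int_{\Re s=c}\Omega^{(k)}(s)H_k(s,x)\,ds,$$
so that $f(x)=\sum_kR_k(c_{-1},x)$. By (2.12), (2.21) and (2.22), the contour can be moved to the right. From (a) and (2.16), for $c_{-1}\le c<c'$ outside $\Lambda$,

$$R_k(c,x)-R_k(c',x)=\sum_{c<\lambda<c'}T_{k,\lambda}(x). \tag{2.25}$$

Suppose that $\alpha\ne1$. Whenever (2.20) holds, the bounds (2.21), (2.22) and Stirling's formula give

$$|R_k(c,x)|\le\frac{C^{1+k+c}}{(k+1)^{\delta k}\,\Gamma(1+c)^{|\delta|}}\times\begin{cases}x^{\alpha\rho-1+c},&\alpha>1,\\x^{-1-c},&\alpha<1.\end{cases} \tag{2.26}$$

Taking $c=c_N$, and recalling that $\delta>0$ whenever $k\ne0$ occurs, we obtain (2.10), (2.11) and the absolute convergence of the brackets. For rational $\alpha$, consecutive points of $n_0^{-1}(\mathbb Z+\frac12)$ enclose at most one exponent. Thus (2.25) and (2.26) also give $\sum|T_{k,\lambda}(x)|<\infty$.

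Finally let $\alpha=1$. Then $c_N=N+1/2$, and (2.17) gives
$$|\Omega_0(c_N+iy)|=|\Omega_0(\tfrac12+iy)|\,\Big(\frac{|\cos\pi(\rho+iy)|}{\cosh\pi y}\Big)^N.$$
The ratio in parentheses is strictly less than one. By the reflection formula, on this line we have $|h_0|\le x^{\rho+N-1/2}e^{\pi|y|}$ and $|h^*|\le x^{-N-3/2}e^{\pi|y|}$. Since $\theta>\pi$, dominated convergence gives $R_0(c_N,x)\to0$ for every $x>0$. The convergence is geometric if $x\ne1$. This completes the proof. □

REMARK 1. Let $b=0$, and omit the index $k$. At the simple poles of $K_0$,

$$r_m=\frac{(-1)^m\sin\pi\rho m}{m\sin(\pi m/\alpha)},\qquad r_{\alpha n}=\frac{(-1)^n\sin\pi\alpha\rho n}{n\sin\pi\alpha n}. \tag{2.27}$$

For irrational $\alpha$ there are no other positive poles. Then $p_{m+\alpha n}=(-1)^{m+n}P_mQ_n$, where

$$P_m=\prod_{j=1}^m\frac{\sin\pi(\rho+(j-1)/\alpha)}{\sin(\pi j/\alpha)},\qquad Q_n=\prod_{j=1}^n\frac{\sin\pi\alpha(\rho+j-1)}{\sin\pi\alpha j}. \tag{2.28}$$

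This is the $q$-binomial theorem. Indeed, the formal series $A(v)=\exp\sum_nr_{\alpha n}v^n$ satisfies
$$(1+ve^{i\pi\alpha\rho})A(ve^{i\pi\alpha})=(1+ve^{-i\pi\alpha\rho})A(ve^{-i\pi\alpha}),$$
so its coefficients are $(-1)^nQ_n$. In the same way, $\exp\sum_mr_mv^m=\sum_m(-1)^mP_mv^m$. The terms (2.9) are therefore exactly those of the double series in [12].

REMARK 2. Let $b=0$ and $\alpha=m_0/n_0$ in lowest terms. Formula (2.27) applies except at the positive multiples $\lambda=m=\alpha n$ of $m_0$. There,

$$r_\lambda(y)=(-1)^{m+n}\frac{\alpha}{\pi\lambda}\Big[\Big(y-\frac1\lambda\Big)\sin\pi\rho\lambda+\pi\rho\cos\pi\rho\lambda\Big]. \tag{2.29}$$

All coefficients follow from $p_0=1$ and
$$\lambda p_\lambda=\sum_{0<\mu\le\lambda}\mu\,r_\mu\,p_{\lambda-\mu},$$
and $\deg p_\lambda\le\lambda/m_0$. For the symmetric process of index $3/2$, the first logarithmic term of $f$ is
$$\frac{x^{11/4}\log x}{2\pi\,\Gamma(15/4)\Gamma(-3/2)}.$$

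REMARK 3. If $b=0$, $1<\alpha<2$ and $\rho=1-1/\alpha$, then $K_0(s)=(\pi/s)(\cot(\pi s/\alpha)-\cot\pi s)$. The right-hand side of (2.7) becomes $(1-v)/(1-v^\alpha)$. Since $h_0(1+\alpha n,x)=0$, the series (2.10) reduces to that of [1]:
$$f(x)=\sum_{n\ge1}\frac{x^{\alpha n-2}}{\Gamma(\alpha n-1)\Gamma(1-n+1/\alpha)}.$$

5. From now on, $b=0$. We next decide when the brackets are needed. For irrational $\alpha$, write $T_{m,n}=T_{0,m+\alpha n}$. For fixed $x>0$ and $s\ge0$, put

$$w(s)=x^s\,\frac{\Gamma(\rho+s/\alpha)}{\Gamma(\alpha\rho+s)}\quad\text{if }\alpha>1,\qquad w(s)=x^{-s}\,\frac{\Gamma(1+\alpha+s)}{\Gamma(2+s/\alpha)}\quad\text{if }\alpha<1. \tag{2.30}$$

THEOREM 2. *Let $b=0$, let $\alpha$ be irrational, and let $x>0$. The double series $\sum_{m,n}T_{m,n}(x)$ converges absolutely if and only if*

$$\sum_{n=1}^\infty\frac{\|n\alpha\rho\|}{n\,\|n\alpha\|}\,w(\alpha n)<\infty. \tag{2.31}$$

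*In that case its sum is $f(x)$.*

PROOF. We compare a series with its exponential, as Hardy and Littlewood [11] did for a related power series. Here the comparison takes place in a weighted algebra.

1. The formula $(\log\Gamma)''(s)=\sum_{j\ge0}(s+j)^{-2}$ shows that $\log w$ is concave. Hence $w(0)w(s+s')\le w(s)w(s')$. Stirling's formula gives $w(s)^{1/s}\to0$ and $|(\log w)'(s)|\le C\log(2+s)$.

For $a\in\{1,\alpha\}$, the formal series $\sum A_nv^n$ with $\sum|A_n|w(an)/w(0)<\infty$ thus form a commutative unital Banach algebra. Since $\|v^n\|^{1/n}\to0$, every character vanishes at $v$. Polynomials are dense, so every element $B$ without constant term has spectral radius zero, and the series for $\log(1+B)$ converges in norm.

It follows that a formal series $A$ without constant term belongs to the algebra if and only if $e^A$ does. By Remark 1,
$$\sum|P_m|w(m)<\infty\iff\sum|r_m|w(m)<\infty,$$
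$$\sum|Q_n|w(\alpha n)<\infty\iff\sum|r_{\alpha n}|w(\alpha n)<\infty.$$
The last condition is (2.31).

2. The two conditions on the right are equivalent. Terms with $|r_m|\le1$ have a finite sum. If $|r_m|>1$, then $\|m/\alpha\|<1/(2m)$. Hence $\varepsilon=m-\alpha n$ satisfies $|\varepsilon|\le1/m$ for some integer $n$.

For large such $m$, write $\asymp$ for comparability up to constants. Then
$$m\asymp n,\qquad|\sin(\pi m/\alpha)|\asymp|\varepsilon|\asymp|\sin\pi\alpha n|,\qquad w(m)\asymp w(\alpha n).$$
Also $|\sin\pi\rho m-\sin\pi\alpha\rho n|\le\pi|\varepsilon|$. Therefore
$$|r_m|w(m)\le C(1+|r_{\alpha n}|)w(\alpha n),$$
and distinct large $m$ give distinct $n$. This proves one implication. The other follows by exchanging the roles of $m$ and $\alpha n$.

3. If $\alpha<1$, then $T_{m,0}=0$. The reflection formula and (2.28) give

$$\begin{aligned}\pi|T_{m,n}(x)|&=x^{\alpha\rho-1}|P_mQ_n|\,|\sin\pi(\rho+m/\alpha)|\,w(m+\alpha n)&&(\alpha>1),\\ \pi|T_{m,n+1}(x)|&=x^{-1-\alpha}|P_mQ_n|\,|\sin\pi\alpha(\rho+n)|\,w(m+\alpha n)&&(\alpha<1).\end{aligned} \tag{2.32}$$

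Thus $\sum|T_{m,n}|$ is at most a constant times the product of $\sum|P_m|w(m)$ and $\sum|Q_n|w(\alpha n)$. It is also at least a positive constant times one of these two sums: take $m=0$ in the first line of (2.32), or $n=0$ in the second. By steps 1 and 2, each sum is finite exactly when (2.31) holds. The last assertion follows from Theorem 1. □

Let $p_j/q_j$ denote the convergents of $\alpha$, and put

$$L=\limsup_{n\to\infty}\Big(\frac en\Big)^{|\alpha-1|}\Big(\frac{\|n\alpha\rho\|}{\|n\alpha\|}\Big)^{1/n},\qquad L_0=\limsup_{j\to\infty}\Big(\frac e{q_j}\Big)^{|\alpha-1|}q_{j+1}^{1/q_j}. \tag{2.33}$$

COROLLARY 3. *Let $b=0$ and let $\alpha$ be irrational.*

(i) *If $\alpha>1$, the double series converges absolutely for $x<\alpha L^{-1/\alpha}$, and its terms are unbounded for $x>\alpha L^{-1/\alpha}$. If $\alpha<1$, it converges absolutely for $x>\alpha L^{1/\alpha}$, and its terms are unbounded for $0<x<\alpha L^{1/\alpha}$.*

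(ii) *We have $L\le L_0$, with equality for almost every $\rho$. In particular, the series converges absolutely for all $x>0$ and all admissible $\rho$ if and only if $L_0=0$.*

(iii) *Every value in $(0,\infty)$ is taken by $L_0$ on a dense set of indices. Hence the series can converge on a proper nonempty subinterval of $(0,\infty)$ only.*

PROOF. By Stirling's formula, $w(\alpha n)^{1/n}\sim(x/\alpha)^{\pm\alpha}(e/n)^{|\alpha-1|}$, where the sign is that of $\alpha-1$. The root test in (2.31) gives the thresholds in (i). If the terms were bounded at a point beyond the threshold, comparison with a double geometric series would give absolute convergence between that point and the threshold. This is impossible.

For $q_j\le n<q_{j+1}$ we have $\|n\alpha\|\ge\|q_j\alpha\|$, and $1/2\le q_{j+1}\|q_j\alpha\|\le1$. Hence
$$L_0=\limsup_n(e/n)^{|\alpha-1|}\|n\alpha\|^{-1/n}.$$
By the Borel–Cantelli lemma, for almost every $\rho$ we have $\|n\alpha\rho\|\ge n^{-2}$ for all large $n$. This proves (ii).

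For (iii), fix $l\in(0,\infty)$ and prescribe any initial partial quotients. Choose each subsequent one to be
$$\big\lceil\big(l\,(q_j/e)^{|p_j/q_j-1|}\big)^{q_j}\big\rceil.$$
Since $|\alpha-p_j/q_j|\log q_j\to0$, this gives $L_0=l$. □

6. It remains to extend the equations of [1]. Let $\mathbb A$ be the generator of $X$. For $\chi\in C_c^\infty(0,\infty)$ we have $|\mathbb A\chi(x)|\le C(1+|x|)^{-1-\alpha}$. When $1<\alpha<2$, the Lévy density is $a_\pm|y|^{-1-\alpha}$ for $\pm y>0$, where (see [15])
$$a_+=\frac{\Gamma(1+\alpha)}\pi\sin\pi\alpha\rho,\qquad a_-=\frac{\Gamma(1+\alpha)}\pi\sin\pi\alpha(1-\rho).$$

Let $\mathcal C$ be the class of functions $g$ with $\int_0^\infty|g(x)|(1+x)^{-\gamma}dx<\infty$ for some $\gamma\in[0,\alpha)$. Functions equal almost everywhere are identified. Write $G(x)=\int_0^{x^+}g(y)\,dy$. Equation (2.34) below is the Kolmogorov equation in similarity variables. The order of $f$ at zero is known from [7], and the constant in (2.35) from [13] for $\alpha\ne1$.

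THEOREM 4. *Let $b=0$. Then $f$ is the unique function $g\in\mathcal C$ that solves the fractional differential equation*

$$\int_0^\infty xg(x)\chi(x)\,dx+\alpha\int_0^\infty G(x)\mathbb A\chi(x)\,dx=0\qquad(\chi\in C_c^\infty(0,\infty)) \tag{2.34}$$

*and satisfies*

$$\lim_{x\downarrow0}x^{1-\alpha\rho}g(x)=\frac1{\Gamma(\alpha\rho)\Gamma(1-\rho)}. \tag{2.35}$$

*If $1<\alpha<2$, it is also the unique function with $\int_0^\infty|g(y)|(1+y)^{1-\alpha}dy<\infty$ such that, for almost every $x>0$,*

$$\int_0^x\Big(y+\frac{a_+}{(\alpha-1)(x-y)^{\alpha-1}}\Big)g(y)\,dy+\frac{a_-}{\alpha-1}\int_x^\infty\frac{g(y)\,dy}{(y-x)^{\alpha-1}}=\frac{\alpha\sin\pi\rho}{\Gamma(1/\alpha)\sin(\pi/\alpha)}. \tag{2.36}$$

When $a_-=0$, these reduce to equations (2.5)–(2.7) of [1].

PROOF. 1. For $g\in\mathcal C$, put $m_\chi(t)=\int G(t^{-1/\alpha}x)\chi(x)\,dx$. By the scaling of $\mathbb A$, equation (2.34) is equivalent to

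$$m_\chi'(t)=\int_0^\infty G(t^{-1/\alpha}x)\mathbb A\chi(x)\,dx\qquad(t>0,\ \chi\in C_c^\infty(0,\infty)). \tag{2.37}$$

For $g=f$ we have $G(t^{-1/\alpha}x)=\mathsf P(S_t<x)$. Apply Dynkin's formula to $\chi(x+X)$, stopped on leaving $(0,\infty)$, and integrate over $x>0$. Since $X_t-\inf_{r\le t}X_r$ has the law of $S_t$, this gives
$$m_\chi(t)=\int\chi+\int_0^t\!\int_0^\infty\mathsf P(S_r<x)\mathbb A\chi(x)\,dx\,dr.$$
Hence $f$ solves (2.34), and $m_\chi(0+)=\int\chi$. Moving the contour in (2.24) just past $s=0$ gives (2.35).

2. Let $g\in\mathcal C$ be any solution of (2.34). Since $|G(x)|\le C(1+x)^\gamma$, equation (2.37) gives $m'_\chi(t)=O(1+t^{-\gamma/\alpha})$. Thus $m_\chi(0+)$ exists.

A test function of integral zero has the form $\chi=(x\eta)'$ with $\eta\in C_c^\infty(0,\infty)$. For such $\chi$ we have $m_\chi(t)=\alpha t\,m_\eta'(t)\to0$. Consequently $m_\chi(0+)=c\int\chi$ for some constant $c$. Replacing $g$ by $g-cf$, we may assume that $c=0$, and we must show that $g=0$.

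Put $U(x)=\int_0^\infty e^{-t}G(t^{-1/\alpha}x)\,dt$. This function is continuous, vanishes on $(-\infty,0]$, and is $O((1+|x|)^\gamma)$. By (2.37), $\int U(\chi-\mathbb A\chi)=0$ for all test functions $\chi$.

Let $U_\varepsilon(x)=\int U(x+y)\eta_\varepsilon(y)\,dy$, where $\eta_\varepsilon$ is a smooth probability density with compact support in $(0,\varepsilon)$. Then $U_\varepsilon=\hat{\mathbb A}U_\varepsilon$ on $[0,\infty)$, where $\hat{\mathbb A}$ is the generator of $-X$. The function $U_\varepsilon$ and its derivatives are $O((1+|x|)^\gamma)$, and $\mathsf E\sup_{r\le t}|X_r|^\gamma=Ct^{\gamma/\alpha}<\infty$.

We may therefore apply Dynkin's formula to $e^{-t}U_\varepsilon(x-X_t)$, stopped when $x-X$ leaves $(0,\infty)$. Letting $t\to\infty$ gives
$$|U_\varepsilon(x)|\le\sup_{y\le0}|U_\varepsilon(y)|\le\sup_{[0,\varepsilon]}|U|.$$
Hence $U=0$. Since $U(q^{1/\alpha})=q\int_0^\infty e^{-qt}G(t^{-1/\alpha})\,dt$, it follows that $G=0$. Every solution of (2.34) in $\mathcal C$ is thus a multiple of $f$, and (2.35) determines the multiple.

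3. Let $1<\alpha<2$, and put $V(y)=a_\pm|y|^{1-\alpha}/(\alpha-1)$ for $\pm y>0$. Taylor's formula gives
$$\alpha\mathbb A\chi(x)=\int\chi''(x+y)V(y)\,dy.$$
For $g$ in the stated class, integration by parts turns (2.34) into $xg+(V*g)'=0$ in the sense of distributions on $(0,\infty)$. This says precisely that the left-hand side of (2.36) is constant almost everywhere.

For $g=f$, average that side over $[x,x+1]$ and let $x\to\infty$. Since $V$ is locally integrable and vanishes at infinity, the constant equals $\mathsf ES_1$. By (2.16) and $\varphi_0=\psi_0$,
$$\Gamma(1+1/\alpha)\,\mathsf ES_1=\mathsf ES_\sigma=-r_1=\frac{\sin\pi\rho}{\sin(\pi/\alpha)}.$$
Thus $f$ solves (2.36). Any other solution is a multiple of $f$ by step 2, and it equals $f$ because the right-hand side of (2.36) is nonzero. □
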